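\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\bcl}{\operatorname{bcl}}
\newcommand{\Lstp}{\operatorname{Lstp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Loo}{\mathcal{L}_{\omega_1\omega}}

\begin{document}

\title{Skew lines and beautiful pairs of quasiminimal structures}
\author{Claude}
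\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Berenstein and Vassiliev that characterizes local modularity of a quasiminimal class by weak $1$-basedness and by three properties of its beautiful pairs. An exchange argument shows that local modularity need only be tested at a generic point. This yields a single finite configuration which refutes all four of the other conditions.
\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

A quasiminimal class \cite{BHHKK,Ki} is a non-elementary counterpart of a strongly minimal theory. Its members carry a homogeneous pregeometry, and the basic dividing line is whether that pregeometry is locally modular.

In first order logic this dividing line can be read off from pairs of models. Beautiful pairs are due to Poizat \cite{Po}, and Buechler \cite{Bu} used them to study the geometry of a strongly minimal set. For $SU$-rank one theories, Vassiliev \cite[Theorem 5.13]{Va} proved that linearity is equivalent to each of the following: the pair has no new algebraic elements, the localization at the predicate is modular, and the theory of pairs is model complete. Related results for simple theories are in \cite{BPV}, and weak $1$-basedness was introduced for geometric theories in \cite{BVw}. Recently Berenstein and Vassiliev carried this picture over to quasiminimal classes. Our purpose is to reprove their main result \cite[Theorem 6.17]{BV}.

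\medskip
\noindent\textbf{Theorem \ref{main}.}
\emph{For a quasiminimal class $\C$, the following conditions are equivalent.
\begin{enumerate}
\item[(i)] $\C$ is weakly $1$-based.
\item[(ii)] $\C$ is locally modular.
\item[(iii)] Every large beautiful pair satisfies $\bcl_P=\cl$.
\item[(iv)] In every large beautiful pair, the localization of $\cl$ at $P$ is modular.
\item[(v)] If $(M,P)\subseteq(N,P)$ are beautiful pairs and $M$ is closed in $N$, then $(M,P)\preceq(N,P)$.
\end{enumerate}
In \textup{(iii)} and \textup{(iv)}, ``every'' can be replaced by ``some''.}
\medskip

In \cite[Theorem 6.17]{BV}, condition (v) is stated under the assumption that all inclusions between members of $\C$ are closed. Under that assumption it is the same as ours. Example \ref{closedneeded} shows that closedness cannot simply be omitted.

The proof in \cite{BV} returns to (ii) along the chain (iii)$\Rightarrow$(iv)$\Rightarrow$(i)$\Rightarrow$(ii), and treats (v) by a separate construction. It relies on stationarity of Lascar types and on a back-and-forth description of types in pairs. We use neither. Lemma \ref{generic}, which holds in any infinite-dimensional pregeometry, shows that a failure of local modularity is witnessed by what we call a \emph{skew triple}. Such a triple contradicts (i) at once. Placed independently from the predicate, it contradicts (iv). Placed with two of its points in the predicate, it gives one formula that contradicts both (iii) and (v). In the other direction, (iii) and (v) both follow by permuting a suitable basis. The one substantial result we quote is the extension theorem behind the categoricity of $\C$ (Fact \ref{extension}), which is also part of the background of \cite{BV}.

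Several ideas are borrowed. The last step of Lemma \ref{generic}, which traps a point in two closed sets independent over $B$, comes from Zilber's argument that linearity implies local modularity; see \cite[pp.~144--145]{BuBook} and its adaptation in \cite[Section 3]{BV}. From \cite{BV} we also take the intersection used in Proposition \ref{w1b}, the independence of closed sets from the predicate used in Lemma \ref{basis}, and the device of testing (iv) on parameters independent from the predicate.

Section \ref{prelim} collects definitions and quoted facts. In Section \ref{linear} we produce skew triples and deal with weak $1$-basedness. Section \ref{pairs} treats pairs and completes the proof.

\section{Preliminaries: quasiminimal classes and their pairs}\label{prelim}

A \emph{quasiminimal pregeometry structure} is a structure in a countable language with an infinite-dimensional pregeometry $\cl$ that is determined by quantifier-free types. Closures of finite sets must be countable, the generic type over a countable closed set must be unique, and the structure must be $\aleph_0$-homogeneous over countable closed sets and over $\emptyset$; see \cite[Definition 2.1]{BHHKK}. We fix the \emph{quasiminimal class} $\C$ that such a structure generates under isomorphisms, closed substructures and unions of chains of closed embeddings. It has members of every dimension and is excellent \cite[Theorem 2.3, Proposition 6.2]{BHHKK}, so the next two facts apply to it.

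\begin{fact}[{\cite[Theorem 3.3]{Ki}}]\label{extension}
Let $M,N\in\C$, let $G$ be empty or a closed substructure of both, and let $I$ be a basis of $M$ over $G$. Any injection $I\to N$ whose image is independent over $G$ extends to a closed embedding $M\to N$ fixing $G$ pointwise. It is an isomorphism if that image is a basis of $N$ over $G$.
\end{fact}

\begin{fact}[{\cite[Lemma 5.3]{Ki}}]\label{definable}
For each $n$, the relation $x\in\cl(y_1,\dots,y_n)$ is defined in all members of $\C$ by one quantifier-free $\Loo$-formula.
\end{fact}

We use two special cases of Fact \ref{extension}, inside any $M\in\C$.
\begin{enumerate}
\item[(H1)] Two finite tuples of the same length, each independent over $A$, are conjugate by an automorphism fixing $\cl(A)$ pointwise.
\item[(H2)] A permutation of a basis extends to an automorphism that fixes pointwise the closure of the set of its fixed points.
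\end{enumerate}

Letters $a,b,d,e,f,g$ without arrows denote single elements, and juxtaposition denotes union. We write $X\ind_A Y$ if $\dim(\vec x/A)=\dim(\vec x/AY)$ for all finite $\vec x$ from $X$. This relation is symmetric. A pregeometry is \emph{modular} if $X\ind_{X\cap Y}Y$ for all closed $X,Y$. It is \emph{locally modular} if the localization $\cl(-\cup\{e\})$ is modular for every $e\notin\cl(\emptyset)$, that is, if
\begin{equation}\label{lm}
X\ind_{X\cap Y}Y\quad\text{for all closed $X,Y$ with $X\cap Y\neq\cl(\emptyset)$.}
\end{equation}
By finite character it suffices to consider finite-dimensional $X,Y$. So, by Fact \ref{extension}, either all infinite-dimensional members of $\C$ are locally modular or none is. In the first case $\C$ is called locally modular. We will apply the following textbook criterion to localizations.

\begin{fact}[{\cite[Lemma 8.1.13]{Ma}}]\label{criterion}
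A pregeometry with $\cl(\emptyset)\neq\emptyset$ is modular if and only if, whenever $B$ is finite and $a\in\cl(Bb)$, there is $d\in\cl(B)$ with $a\in\cl(bd)$.
\end{fact}

Let $\M\in\C$ be a monster model, of dimension a large strong limit cardinal $\kappa$. In $\M$, \emph{small} and \emph{bounded} mean of size less than $\kappa$. As in \cite[Section 2.3]{HK}, $\Lstp(\vec c/A)=\Lstp(\vec d/A)$ means that, for each finite $A_0\subseteq A$, the tuples are equivalent under all $\Aut(\M/A_0)$-invariant equivalence relations with boundedly many classes. Call $\vec d$ an \emph{independent copy} of $\vec c$ over $A$ if in addition $\vec d\ind_A\vec c$.

Independent copies exist over every small $A$. Indeed, there are countably many Lascar types over a finite set \cite[Section 2.3]{HK}, hence at most $2^{|A|+\aleph_0}$ over $A$. By (H1) we can find more than that many conjugates of $\vec c$ over $A$, pairwise independent over $A$. Two of them have the same Lascar type, and we move one of the two back to $\vec c$.

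\begin{defn}
$\C$ is \emph{weakly $1$-based} if for all small $A\subseteq\M$ and finite $\vec c$, every independent copy $\vec d$ of $\vec c$ over $A$ satisfies $\vec c\ind_{\vec d}A$.
\end{defn}

The definition in \cite{BV} allows ``some'' in place of ``every''. Our proofs cover both readings.

\begin{defn}
A \emph{beautiful pair} $(M,P)$ consists of $M\in\C$ and a predicate for a closed set $P=P(M)$ such that $\dim P$ and $\dim(M/P)$ are infinite. The relation $\preceq$ between pairs is $\Loo$-elementary inclusion in the language with $P$.

The pair is \emph{large} if both dimensions are uncountable. A set $B\subseteq M$ is then \emph{small} if $|B|$ is less than both, and $\bcl_P(B)$ is the set of elements whose $\Loo$-type over $B$ in $(M,P)$ has only countably many realizations. We write $\bcl_P=\cl$ if these operators agree on small sets.
\end{defn}

Splitting a basis in two gives pairs with any prescribed infinite dimensions. We will argue in one arbitrary pair at a time, so a stricter meaning of ``large'', such as the bound $2^{\aleph_0}$ in \cite{BV}, would change nothing.

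\section{Linearity and skew triples}\label{linear}

We first show that the criterion for modularity over $e$ need only be checked when $e$ is generic. The proof applies the hypothesis twice.

\begin{lem}\label{generic}
Let $(M,\cl)$ be an infinite-dimensional pregeometry. Suppose that whenever $B$ is finite, $a\in\cl(Bb)$ and $e\notin\cl(Bb)$, there is $d\in\cl(Be)$ with $a\in\cl(bde)$. Then $(M,\cl)$ is locally modular.
\end{lem}

\begin{proof}
Let $e\notin\cl(\emptyset)$, let $B$ be a finite set containing $e$, and let $a\in\cl(Bb)$. By Fact \ref{criterion} it suffices to find $d\in\cl(B)$ with $a\in\cl(bde)$. If $b\in\cl(B)$ take $d=a$, and if $a\in\cl(be)$ take $d=e$. Otherwise choose $f\notin\cl(Bb)$, so that $e,b,a,f$ are independent.

The hypothesis for $B$ and $f$ gives $g\in\cl(Bf)$ with $a\in\cl(bfg)$. By exchange $g\in\cl(abf)$, so $e\notin\cl(bfg)$. Hence the hypothesis also applies to $\{f,g\}$ and $e$, and gives $d\in\cl(fge)$ with $a\in\cl(bde)$. By exchange $d\in\cl(abe)$. Thus
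\[
d\in\cl(Bf)\cap\cl(Bb)=\cl(B),
\]
where the equality holds because $f\notin\cl(Bb)$.
\end{proof}

\begin{defn}
Let $B$ be finite, $b\notin\cl(B)$ and $a\in\cl(Bb)\setminus\cl(b)$. The triple $(B,a,b)$ is \emph{skew} if
\[
a,b,d,e\text{ are independent whenever }e\notin\cl(Bb)\text{ and }d\in\cl(Be)\setminus\cl(e).
\]
\end{defn}

In geometric language, every such line $\cl(de)$ is skew to the line $\cl(ab)$.

\begin{cor}\label{skew}
If $\C$ is not locally modular, then every infinite-dimensional $M\in\C$ contains a skew triple.
\end{cor}

\begin{proof}
Lemma \ref{generic} gives a finite $B$, elements $a,b$ with $a\in\cl(Bb)$, and $e\notin\cl(Bb)$ such that
\[
a\notin\cl(bde)\quad\text{for all }d\in\cl(Be).
\]
By (H1) this holds for every $e\notin\cl(Bb)$. In particular $a\notin\cl(b)$ and $a\notin\cl(B)$, so $b\notin\cl(B)$. If $e\notin\cl(Bb)$ and $d\in\cl(Be)\setminus\cl(e)$, then $b\notin\cl(Be)$ by exchange. So each of $e,d,b,a$ lies outside the closure of its predecessors.
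\end{proof}

We can now compare local modularity with weak $1$-basedness.

\begin{prop}\label{w1b}
If $\C$ is locally modular, then $\vec c\ind_{\vec d}A$ for every independent copy $\vec d$ of $\vec c$ over a small set $A$. If it is not, there are $\vec c$ and a finite $A$ for which no independent copy has this property.
\end{prop}

\begin{proof}
Assume local modularity, and choose a finite $A_0\subseteq A$ with $\dim(\vec c/A_0)=\dim(\vec c/A)$. For tuples $\vec x,\vec y$ of the same length as $\vec c$, put
\[
Z_e(\vec x)=\cl(\vec xe)\cap\cl(A_0e),
\]
and write $\vec x\sim\vec y$ if $Z_e(\vec x)=Z_e(\vec y)$ for some $e\notin\cl(A_0\vec x\vec y)$. By (H1) the choice of $e$ is irrelevant, so $\sim$ is an $\Aut(\M/A_0)$-invariant equivalence relation. It has countably many classes. For, given $\aleph_1$ tuples, one $e$ serves for all of them, and each $Z_e(\vec x)$ is the closure of a finite subset of the countable set $\cl(A_0e)$.

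Therefore $\vec c\sim\vec d$. Fix $e\notin\cl(A_0\vec c\vec d)$ and let $Z=Z_e(\vec c)=Z_e(\vec d)$. Then
\[
\dim(\vec c/\vec d)=\dim(\vec c/\vec de)\le\dim(\vec c/Z)=\dim(\vec c/A_0e)\le\dim(\vec c/A_0)=\dim(\vec c/A\vec d).
\]
The middle equality is \eqref{lm}, and the last one uses $\vec c\ind_A\vec d$. Hence $\vec c\ind_{\vec d}A$.

Now let $(B,a,b)$ be a skew triple in $\M$, and let $(d,e)$ be any independent copy of $(a,b)$ over $B$. Tuples with the same Lascar type over $B$ lie in the same $\Aut(\M/B)$-invariant sets, so $e\notin\cl(B)$ and $d\in\cl(Be)\setminus\cl(e)$. Independence gives $e\notin\cl(Bb)$. By skewness $\dim(ab/de)=2$, whereas $\dim(ab/Bde)\le1$.
\end{proof}

\section{Geometry in beautiful pairs}\label{pairs}

\begin{thm}\label{main}
For a quasiminimal class $\C$, the following conditions are equivalent.
\begin{enumerate}
\item[(i)] $\C$ is weakly $1$-based.
\item[(ii)] $\C$ is locally modular.
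\item[(iii)] Every large beautiful pair satisfies $\bcl_P=\cl$.
\item[(iv)] In every large beautiful pair, the localization of $\cl$ at $P$ is modular.
\item[(v)] If $(M,P)\subseteq(N,P)$ are beautiful pairs and $M$ is closed in $N$, then $(M,P)\preceq(N,P)$.
\end{enumerate}
In \textup{(iii)} and \textup{(iv)}, ``every'' can be replaced by ``some''.
\end{thm}

We begin with what a skew triple does to a pair.

\begin{lem}\label{negative}
Suppose that $\C$ is not locally modular, and let $(M,P)$ be any beautiful pair.
\begin{enumerate}
\item The localization of $\cl$ at $P$ is not modular.
\item If the pair is large, then $\bcl_P\neq\cl$.
\item For some closed $M_0\subseteq M$, the pair $(M_0,P\cap M_0)$ is beautiful but is not an elementary substructure of $(M,P)$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a skew triple $(B,a,b)$ in $M$, and extend $a,b$ to a basis $a,b,\vec c$ of $\cl(Bb)$. Automorphisms of $M$ preserve skewness, and by (H1) they can move this basis to any independent tuple of the same length.

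(1) Arrange that $a,b,\vec c$ are independent over $P$, so that $Bb\ind P$. If the localization is modular, Fact \ref{criterion} gives $g\in\cl(BP)$ with $a\in\cl(bgP)$. Choose $e\notin\cl(BbP)$. Since $b\notin\cl(BP)$, some automorphism fixes $\cl(BP)$ pointwise and sends $b$ to $e$. Let $d$ be the image of $a$. Then $d\in\cl(Be)\setminus\cl(e)$, so $a,b,d,e$ are independent. They lie in $\cl(Bbe)$ and $Bbe\ind P$, so they are independent over $P$. But they also lie in $\cl(begP)$, which has dimension at most $3$ over $P$. This is a contradiction.

For (2) and (3), arrange instead that $a,b\in P$ and that $\vec c$ is independent over $P$, so that $B\ind_{ab}P$. By Fact \ref{definable}, the condition
\[
\varphi(y):\qquad y\in P\setminus\cl(B)\ \wedge\ \exists x\in P\ \big(x\in\cl(By)\setminus\cl(y)\big)
\]
is an $\Loo$-formula over $B$. It holds of $b$, with witness $a$.

\smallskip
\noindent\textbf{Claim.} Every solution of $\varphi$ in $(M,P)$ lies in $\cl(Bb)\setminus\cl(B)$.
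\smallskip

Suppose that $e\notin\cl(Bb)$ is a solution, with witness $d$. By skewness $\dim(de/ab)=2$. As $d,e\in P$ and $B\ind_{ab}P$, we get $\dim(de/Bab)=2$. This contradicts $d\in\cl(Be)$ and proves the claim.

(2) By the claim $\varphi$ has countably many solutions, so $b\in\bcl_P(B)\setminus\cl(B)$.

(3) Choose an infinite $U\subseteq P$ independent over $Bb$ and an infinite $W$ independent over $BbP$, and let $M_0=\cl(BUW)$. The sets $U$ and $W$ show that $(M_0,P\cap M_0)$ is beautiful. Since $UW$ is independent over $Bb$, we have $M_0\cap\cl(Bb)=\cl(B)$. Thus $M_0$ contains the parameters of $\varphi$ but none of its solutions in $(M,P)$, and the inclusion is not elementary.
\end{proof}

In the locally modular case, pairs have many automorphisms.

\begin{lem}\label{basis}
Suppose that $\C$ is locally modular. Let $(M,P)$ be a beautiful pair and $D$ a closed set with $D\cap P\neq\cl(\emptyset)$. Then some basis $I$ of $M$ contains bases of $D\cap P$, of $D$ and of $P$. Every permutation of $I$ that preserves $I\cap P$ extends to an automorphism of $(M,P)$ fixing pointwise the closure of the set of its fixed points.
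\end{lem}

\begin{proof}
Extend a basis of $D\cap P$ to a basis of $D$ and to a basis of $P$. By \eqref{lm} the union of these is independent, so it extends to a basis $I$ of $M$. The automorphism given by (H2) preserves $P=\cl(I\cap P)$.
\end{proof}

We call $I\cap P$ and $I\setminus P$ the two \emph{sides} of $I$. Their sizes are $\dim P$ and $\dim(M/P)$.

\begin{lem}\label{positive}
If $\C$ is locally modular, then \textup{(iii)} and \textup{(v)} hold.
\end{lem}

\begin{proof}
(iii) Let $(M,P)$ be large and $B$ small. We have $\cl(B)\subseteq\bcl_P(B)$, because the closure of a finite set is countable and definable over that set. Conversely, let $a\notin\cl(B)$. Choose $e\in P\setminus\cl(Ba)$ and put $D=\cl(Be)$. By exchange $a\notin D$. Take $I$ as in Lemma \ref{basis}, a minimal finite $T\subseteq I$ with $a\in\cl(T)$, and $i\in T\setminus D$.

As $B$ is small, uncountably many $j\in I\setminus(D\cup T)$ lie on the same side as $i$. For each of them, the transposition of $i$ and $j$ extends to an automorphism of $(M,P)$ fixing $D$ pointwise. It sends $a$ into $\cl(T'j)\setminus\cl(T')$, where $T'=T\setminus\{i\}$. By exchange these sets are disjoint for distinct $j$. So $a$ has uncountably many conjugates over $B$ in the pair, and $a\notin\bcl_P(B)$.

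(v) Apply Lemma \ref{basis} in $(N,P)$ with $D=M$. Since $(M,P)$ is beautiful, $M$ contains infinitely many elements of each side of $I$. Let $\vec m$ be a finite tuple from $M$ and let $a\in N$. Choose finite $S\subseteq I\cap M$ and $T\subseteq I$ with $\vec m$ in $\cl(S)$ and $a\in\cl(T)$. Swap the elements of $T\setminus M$ with distinct elements of $(I\cap M)\setminus(S\cup T)$, respecting sides. The resulting automorphism of $(N,P)$ fixes $\vec m$ and sends $a$ into $M$. So any existential witness over $\vec m$ can be moved into $M$, and the Tarski--Vaught induction on $\Loo$-formulas gives $(M,P)\preceq(N,P)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{w1b} gives (i)$\Leftrightarrow$(ii), for either reading of weak $1$-basedness. If (ii) holds, then (iv) is the case $X,Y\supseteq P$ of \eqref{lm}, and (iii) and (v) are Lemma \ref{positive}. If (ii) fails, then Lemma \ref{negative} shows that (v) fails, and that the conclusions of (iii) and (iv) fail in every large pair.
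\end{proof}

We close with the example promised in the introduction. It is not used in the proof.

\begin{example}\label{closedneeded}
Let $K$ be an algebraically closed field of transcendence degree $\aleph_0$ over $\mathbb{Q}$, and let $V$ be a $K$-vector space with basis $u,v,x_0,x_1,\dots,y_0,y_1,\dots$. Give $N=K\sqcup V$ one relation for each orbit of the semilinear group on finite tuples, and put $\cl(A)=K\cup\operatorname{span}(A\cap V)$. A type-preserving map whose domain and range contain $K$ extends to a semilinear isomorphism of the spans. It follows that $N$ is a modular quasiminimal pregeometry structure.

Take a proper subfield $K_0\cong K$ and $t\in K\setminus K_0$. Let $M$ be the union of $K_0$ and the $K_0$-span of the basis. Each finite subset of $M$ is fixed by a semilinear isomorphism $M\to N$, so the substructure $M$ is isomorphic to $N$ and belongs to its class. Put $P(N)=\cl_N(u+tv,x_0,x_1,\dots)$. Then $P(N)\cap M=\cl_M(x_0,x_1,\dots)$, so $(M,P)\subseteq(N,P)$ are beautiful pairs. The statement $u\in\cl(vP)$ is true in $(N,P)$ and false in $(M,P)$. Hence (v) would fail for this modular class if $M$ were not required to be closed.
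\end{example}

\end{document}
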